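\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CS}{\mathrm{CS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ima}{\mathrm{Im}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kind}{K_3^{\mathrm{ind}}}
\newcommand{\cet}{c_{\mathrm{et}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Reciprocity Laws for Chern--Simons Invariants and Reidemeister Torsions of Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

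\begin{document}
\maketitle

\begin{abstract}
Nosaka conjectured that the Chern--Simons invariants of the $\SL(2,\bbC)$ flat connections on a closed three-manifold add up to a multiple of $1/24$. We prove this conjecture and extend it to every complex simple Lie group and every level, with no finiteness assumption on the character variety. The constant $24$ is optimal, and all $24$ possible values occur for Brieskorn spheres. We also prove a version for parabolic representations of knot groups. We then show that the sum is tied to Reidemeister torsion. For a finite Galois-stable set of acyclic irreducible $\SL(2,\bbC)$ characters whose Chern--Simons invariants add up to $k/24$, the product of the torsions is $2^k$ times the square of a rational number.
\end{abstract}

\tableofcontents

\section{Introduction}

A flat connection on a closed oriented three-manifold carries two classical numbers, its Chern--Simons (CS) invariant and its Reidemeister torsion. For a single connection these numbers are hard to control. The CS invariant of a hyperbolic structure, for example, contains the volume as its imaginary part. They become more rigid when all flat connections are taken together. Gang, Kim and Yoon proposed sum rules for adjoint torsions \cite{GKY}. For many non-hyperbolic manifolds, the two invariants assemble into the twists and quantum dimensions of a premodular category \cite{CGK,CQW}.

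Nosaka \cite{Nosaka} proposed a sum rule for CS invariants, which he called reciprocity. In its basic form, it asserts that if a closed oriented three-manifold has finitely many irreducible $\SL(2,\bbC)$ characters, then
\begin{equation}\label{eq:nosaka}
24\sum_{\rho}\CS(\rho)=0\quad\text{in }\bbC/\bbZ .
\end{equation}
He gave supporting evidence, and showed that the conjecture follows from a Galois descent property of a $K_3$-group.

Our first result is a proof of Equation \ref{eq:nosaka} in a more general form. The group may be any connected complex simple Lie group, the level is arbitrary, and the sum may run over the components of the representation variety with any Galois-invariant integer weights. The proof is short and combines two known mechanisms. The first is that volumes detect homology classes up to torsion. This goes back to Borel \cite{Borel}, and was applied to the rationality of CS invariants by Neumann and Yang \cite{NY}. We use it in the unstable form due to Borel and Yang \cite{BY}. The second is Grothendieck's observation that the Galois group acts on characteristic classes of flat bundles through powers of the cyclotomic character \cite{Groth}. For special linear groups one can instead follow Nosaka's route, using the descent theorem for indecomposable $K_3$ of Levine \cite{Levine} and Merkurjev--Suslin \cite{MS}. Our argument needs no descent statement, and so applies to all simple groups with the same constant.

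Equation \ref{eq:nosaka} leaves a residue $k\in\bbZ/24$, defined by $\sum\CS(\rho)=k/24$. We show that every residue occurs. Our second result identifies the parity of $k$. If the connections are acyclic in the standard two-dimensional representation, then
\[
\prod_\rho\tau(\rho)\ \in\ 2^{k}\cdot(\bbQ^\times)^2 ,
\]
where $\tau$ is the Reidemeister torsion. The main input is the formula of Abdurrahman and Venkatesh \cite{AV} for symplectic torsion modulo squares. The direct sum of our connections has a rational character but need not be defined over $\bbQ$, so we apply their formula over a function field in which $\bbQ$ is algebraically closed.

The paper is organized as follows. In Sec.~2, we fix conventions and collect the known results that we use. In Sec.~3, we prove reciprocity for CS invariants of closed manifolds and of knots. In Sec.~4, we compute both invariants for a family of Brieskorn spheres and prove the product formula for torsions. In Sec.~5, we list some open questions.

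\section{Flat connections and their invariants}

Throughout, $X$ is a closed connected oriented three-manifold and $\Qb\subset\bbC$ is the field of algebraic numbers. Homology has integer coefficients unless stated otherwise. The homology of a group means its homology as a discrete group.

\subsection{Representation varieties and the Galois action}

Let $G$ be a split connected almost simple algebraic group over $\bbQ$, of any isogeny type. The set $\Hom(\pi_1(X),G(\bbC))$ consists of the complex points of an affine scheme of finite type over $\bbQ$. Denote by $\mathcal{C}(X,G)$ its finite set of connected components. Each component is defined over $\Qb$ and contains a representation into $G(\Qb)$. The group $\Gal(\Qb/\bbQ)$ acts on such representations by $\rho\mapsto\sigma\rho$, and this action permutes $\mathcal{C}(X,G)$.

Let $\chi\colon\Gal(\Qb/\bbQ)\to\widehat{\bbZ}^\times$ be the cyclotomic character. For a number field $F\subset\Qb$, let $w_2(F)$ be the largest integer $m$ such that $\chi(\sigma)^2\equiv1 \bmod m$ for all $\sigma\in\Gal(\Qb/F)$. Every $m$ with this property divides $w_2(F)$. All units modulo $m$ have square $1$ exactly when $m\mid24$, so $w_2(\bbQ)=24$.

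\subsection{Chern--Simons invariant}

The group $H^4(BG(\bbC);\bbZ)$ is infinite cyclic, and it injects into the cohomology of the classifying space of a maximal torus. A \emph{level} is a nonzero element $\lambda$ of this group. Cheeger and Simons \cite{ChS} associate to $\lambda$ a homomorphism
\[
\hat\lambda\colon H_3(G(\bbC))\longrightarrow\bbC/\bbZ ,
\]
natural in the pair $(G,\lambda)$. The CS invariant of $\rho\colon\pi_1(X)\to G(\bbC)$ is
\[
\CS_\lambda(\rho)=\hat\lambda(\rho_*[X]).
\]
For special linear groups we take $\lambda$ to be a generator, and write $\hat c$ and $\CS$. The sign is fixed so that
\[
\CS(\rho)=\frac1{8\pi^2}\int_X\Tr\Bigl(dA_\rho\wedge A_\rho+\frac23A_\rho\wedge A_\rho\wedge A_\rho\Bigr)\mod 1 .
\]
We use the following standard properties; see \cite{ChS,Dupont}.

\medskip
\noindent\textbf{Fact 1.} The Bockstein of $\hat\lambda$ for the sequence $\bbZ\to\bbC\to\bbC/\bbZ$ is, up to a fixed sign, the pullback of $\lambda$ to the discrete group $G(\bbC)$.

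\medskip
\noindent\textbf{Fact 2.} The function $\CS_\lambda$ is constant on each $C\in\mathcal{C}(X,G)$. We denote its value by $\CS_\lambda(C)$.

\medskip
\noindent\textbf{Fact 3.} The continuous cohomology $H^i_{ct}(G(\bbC);\bbR)$ vanishes for $i=1,2$ and is one-dimensional for $i=3$. The class $\Ima\,\hat\lambda$ is the image of a generator.

\medskip
Under the van Est isomorphism, this generator is a multiple of the form $\Ima\,B([a,b],c)$ on $i\mathfrak{k}$. Here $B$ is the Killing form and $\mathfrak{k}$ is the standard compact real form. Complex conjugation changes the sign of this form, so
\begin{equation}\label{eq:conj}
\Ima\,\hat\lambda(\bar z)=-\Ima\,\hat\lambda(z),\qquad z\in H_3(G(\bbC)).
\end{equation}

\begin{theorem}[Borel--Yang \cite{BY}]\label{thm:BY}
Suppose that $G$ is simply connected, and let $E$ be a number field. Then restriction gives an isomorphism
\[
H^*_{ct}\bigl(G(E\otimes_\bbQ\bbR);\bbR\bigr)\longrightarrow H^*(G(E);\bbR).
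\]
\end{theorem}

\subsection{Reidemeister torsion}

Let $L$ be a field of characteristic zero. A representation $\rho\colon\pi_1(X)\to\SL(2g,L)$ is \emph{acyclic} if the cellular chain complex of $X$ with twisted coefficients in $L^{2g}$ is exact. The torsion of this complex is then an element $\tau(\rho)\in L^\times$; see \cite{Milnor}. It has no sign ambiguity because the rank is even. It commutes with field embeddings and is multiplicative under direct sums. In our convention, a circle with holonomy $h$ has torsion $\det(I-h)^{-1}$.

\subsection{Indecomposable $K_3$}

The results of this subsection are needed only in Sec.~\ref{sec:product}. Let $\Kind(L)$ be the cokernel of the map $K_3^M(L)\to K_3(L)$ from Milnor $K$-theory.

By Suslin \cite{Suslin}, the Hurewicz map $K_3(L)\to H_3(\SL(L))$ is onto, with kernel $\{-1\}\cdot K_2(L)$. Hence there is a natural map $H_3(\SL(L))\to\Kind(L)$. For $\rho\colon\pi_1(X)\to\SL(n,L)$, we write $\kappa(\rho)\in\Kind(L)$ for the image of $\rho_*[X]$. Since $H_1(\SL(L))=0$, the K\"unneth formula gives
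\[
\kappa(\rho\oplus\rho')=\kappa(\rho)+\kappa(\rho').
\]

\noindent\textbf{Fact 4.} For every field extension $L\subset L'$, the map $\Kind(L)\to\Kind(L')$ is injective \cite{Levine,MS}.

\medskip
\noindent\textbf{Fact 5.} The group $\Kind(\bbQ)$ is cyclic of order $24$ \cite{LS}. The homomorphism $\hat c$ factors through $\Kind(\bbC)$, and maps its torsion subgroup isomorphically onto $\bbQ/\bbZ$ \cite{Dupont,Sah,Suslin}.

\medskip
The second \'etale Chern class modulo $2$ defines a homomorphism
\[
\cet\colon H_3(\SL(L))\longrightarrow H^1(L,\bbZ/2)=L^\times/(L^\times)^2 .
\]
It is natural in $L$ and factors through $\Kind(L)$ \cite{Levine,MS}. We need the acyclic case of the topological theorem of \cite{AV}.

\begin{theorem}[Abdurrahman--Venkatesh \cite{AV}]\label{thm:AV}
If $\rho\colon\pi_1(X)\to\Sp(2g,L)$ is acyclic, then $\tau(\rho)=\cet(\kappa(\rho))$ in $L^\times/(L^\times)^2$.
\end{theorem}

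\section{Reciprocity for Chern--Simons invariants}

\subsection{Homology classes of volume zero}

The Galois group acts on $H_3(G(\Qb))$. We evaluate $\hat\lambda$ on this group through the inclusion $\Qb\subset\bbC$.

\begin{lemma}\label{lem:torsion}
Let $z\in H_3(G(\Qb))$. If $\Ima\,\hat\lambda(\sigma z)=0$ for all $\sigma\in\Gal(\Qb/\bbQ)$, then $z$ has finite order.
\end{lemma}

\begin{proof}
Let $\widetilde G\to G$ be the simply connected cover. The map $\widetilde G(\Qb)\to G(\Qb)$ is Galois-equivariant and onto, with finite central kernel. It therefore induces an isomorphism in rational homology. The pullback of $\lambda$ is nonzero. After replacing $z$ by a lift of a positive multiple, we may assume that $G$ is simply connected.

The class $z$ comes from a class $z_E\in H_3(G(E))$, where $E\subset\Qb$ is a number field. Enlarging $E$, we may assume that it is totally imaginary. Then $G(E\otimes\bbR)$ is a product of copies of $G(\bbC)$, one for each complex place.

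By Theorem \ref{thm:BY}, Fact 3 and the K\"unneth formula, the space
\[
H^3(G(E);\bbR)=\Hom(H_3(G(E)),\bbR)
\]
is spanned by the pullbacks of $\Ima\,\hat\lambda$ under the embeddings $E\to\bbC$. Each embedding is the restriction of some $\sigma\in\Gal(\Qb/\bbQ)$. Thus every homomorphism to $\bbR$ vanishes on $z_E$, and $z_E$ has finite order.
\end{proof}

\begin{lemma}\label{lem:galois}
If $z\in H_3(G(\Qb))$ has finite order, then for all $\sigma\in\Gal(\Qb/\bbQ)$,
\[
\hat\lambda(\sigma z)=\chi(\sigma)^2\,\hat\lambda(z)\quad\text{in }\bbQ/\bbZ .
\]
\end{lemma}

\begin{proof}
Put $\Gamma=G(\Qb)$, and let $\lambda_m\in H^4(\Gamma;\bbZ/m)$ be the image of $\lambda$. We first show, by the method of \cite{Groth}, that
\begin{equation}\label{eq:weight}
\sigma^*\lambda_m=\chi(\sigma)^2\lambda_m .
\end{equation}

Let $B_\bullet G$ be the simplicial classifying scheme of $G$ over $\Qb$. By the comparison theorem \cite{Friedlander}, its \'etale cohomology with coefficients in $\bbZ/m$ is $H^*(BG(\bbC);\bbZ/m)$. Since $G$ is defined over $\bbQ$, the element $\sigma$ gives a semilinear automorphism of $B_\bullet G$, which sends each closed point $x\in\Gamma^n$ to $\sigma x$. Restriction to the closed points is the pullback to $H^*(\Gamma;\bbZ/m)$, and it commutes with the action of $\sigma$. The same statements hold for a split maximal torus $T\subset G$ and for the multiplicative group.

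The restriction $H^2(B\bbC^\times;\bbZ/m)\to H^2(\mu_m;\bbZ/m)$ is an isomorphism, and $\sigma$ acts on the target as multiplication by $\chi(\sigma)$. The group $H^4(BT(\bbC);\bbZ/m)$ is generated by products of classes pulled back from $H^2(B\bbC^\times;\bbZ/m)$. Hence $\sigma$ acts on it by $\chi(\sigma)^2$. In the inverse limit over $m$, the equivariant restriction map
\[
H^4(BG(\bbC);\bbZ)\otimes\widehat\bbZ\longrightarrow H^4(BT(\bbC);\bbZ)\otimes\widehat\bbZ
\]
is injective. So $\sigma$ acts on its source by $\chi(\sigma)^2$, which proves Equation \ref{eq:weight}.

Now represent $z$ by a cycle, also denoted by $z$, and choose $m>0$ and a $4$-chain $w$ with $\partial w=mz$. Then $w$ is a cycle modulo $m$. Lift a cocycle representing $\hat\lambda$ to a complex cochain $f$. By Fact 1, $\delta f$ is an integral cocycle representing $\pm\lambda$. Therefore
\[
\hat\lambda(z)=f(z)=\frac{\delta f(w)}m=\pm\frac{\langle\lambda_m,w\rangle}{m}\mod 1 .
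\]
The same formula holds for $\sigma z$ and $\sigma w$. The lemma now follows from Equation \ref{eq:weight}.
\end{proof}

\subsection{Closed manifolds}

We can now prove the general reciprocity law.

\begin{theorem}\label{thm:main}
Let $\lambda$ be any level of $G$, and let $F\subset\Qb$ be a totally real number field. If a function $n\colon\mathcal{C}(X,G)\to\bbZ$ is invariant under $\Gal(\Qb/F)$, then
\[
w_2(F)\sum_{C\in\mathcal{C}(X,G)}n(C)\,\CS_\lambda(C)=0\quad\text{in }\bbC/\bbZ .
\]
In particular, $24\sum_C\CS_\lambda(C)=0$.
\end{theorem}

\begin{proof}
Choose a representation $\rho_C$ into $G(\Qb)$ in each component $C$, and put
\[
z=\sum_C n(C)\,(\rho_C)_*[X]\in H_3(G(\Qb)).
\]
We do not claim that $z$ is Galois-invariant. However, Fact 2 gives
\[
\hat\lambda(\sigma z)=\sum_Cn(C)\,\CS_\lambda(\sigma C).
\]
By the invariance of $n$, the right side depends only on the coset $\sigma\Gal(\Qb/F)$, that is, on the restriction of $\sigma$ to $F$.

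Let $\iota$ denote complex conjugation. Since $F$ is totally real, $\iota\sigma$ and $\sigma$ agree on $F$. Hence $\hat\lambda(\iota\sigma z)=\hat\lambda(\sigma z)$. By Equation \ref{eq:conj}, $\Ima\,\hat\lambda(\sigma z)=0$ for every $\sigma$. Lemma \ref{lem:torsion} shows that $z$ has finite order.

For $\sigma\in\Gal(\Qb/F)$, Lemma \ref{lem:galois} now gives
\[
\hat\lambda(z)=\hat\lambda(\sigma z)=\chi(\sigma)^2\hat\lambda(z).
\]
Thus the order of $\hat\lambda(z)$ divides $w_2(F)$.
\end{proof}

\begin{corollary}[Nosaka's conjecture]\label{cor:nosaka}
Let $\mathcal S$ be a finite Galois-stable set of irreducible $\SL(2,\Qb)$ characters of $\pi_1(X)$. Then
\[
\sum_{\rho\in\mathcal S}\CS(\rho)=\frac{k(\mathcal S)}{24}\quad\text{for some }k(\mathcal S)\in\bbZ/24 .
\]
This applies to the set of all irreducible $\SL(2,\bbC)$ characters whenever that set is finite. For arbitrary $X$, it applies to the set of isolated irreducible characters.
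\end{corollary}

\begin{proof}
An irreducible character determines a single conjugacy class of representations, which is connected. Apply Theorem \ref{thm:main} with $F=\bbQ$, taking $n(C)$ to be the number of elements of $\mathcal S$ represented in $C$. For the last two assertions, the irreducible characters form a variety defined over $\bbQ$. Its isolated points are finite in number, algebraic, and permuted by the Galois group.
\end{proof}

\begin{remark}
The two lemmas also give information about a single representation $\rho$ into $G(\Qb)$. If all its Galois conjugates have real CS invariants, then these invariants are rational and
\[
\CS_\lambda(\sigma\rho)=\chi(\sigma)^2\,\CS_\lambda(\rho).
\]
This has the same form as the Galois symmetry of the normalized twists of a modular category \cite{DLN}.
\end{remark}

\subsection{Parabolic representations of knot groups}

Let $K\subset S^3$ be a knot with group $\pi$, peripheral subgroup $\bbZ^2$ and meridian $\mu$. Put $\Gamma=\SL(2,\Qb)$. We call $\rho\colon\pi\to\Gamma$ \emph{parabolic} if $\rho(\mu)$ is unipotent and different from $I$. A representation into $\PSL(2,\Qb)$ that sends $\mu$ to a nontrivial parabolic element has exactly one such lift.

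We attach to $\rho$ a class in $H_3(\Gamma)$, by a variant of Zickert's splitting of relative homology \cite{Zickert}. Let $U\subset\Gamma$ be the group of upper triangular unipotent matrices, and put $P=\{\pm I\}\times U$. Let $Y$ be the double mapping cylinder of
\[
B\Gamma\longleftarrow BP\longrightarrow B\{\pm I\}.
\]
The upper triangular subgroup of $\Gamma$ acts on $Y$ by conjugation. The Galois group also acts on $Y$.

\begin{lemma}\label{lem:retract}
The map $H_3(\Gamma)\to H_3(Y)$ has a left inverse $r$ that is Galois-equivariant and invariant under conjugation by upper triangular matrices.
\end{lemma}

\begin{proof}
The group $U$ is a $\bbQ$-vector space. Hence for $i>0$,
\[
H_i(U)=\Lambda^i_\bbQ\Qb,\qquad H_i(P)=H_i(U)\oplus H_i(\{\pm I\}).
\]
The matrix $t=\mathrm{diag}(2,1/2)$ acts on $H_i(U)$ by $4^i$, and trivially on $H_i(\Gamma)$. Since $4^i-1$ is invertible on $H_i(U)$, the map $H_i(U)\to H_i(\Gamma)$ is zero. The Mayer--Vietoris sequence therefore reduces to
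\[
0\longrightarrow H_3(\Gamma)\longrightarrow H_3(Y)\longrightarrow\Lambda^2_\bbQ\Qb\longrightarrow0 .
\]
The operator $t-1$ is zero on the subgroup and invertible on the quotient. Thus
\[
H_3(Y)=H_3(\Gamma)\oplus(t-1)H_3(Y).
\]
Let $r$ be the projection to the first summand.

The Galois group and the diagonal matrices commute with $t$, so they commute with $r$. Diagonal matrices act trivially on $H_3(\Gamma)$. Conjugation by $u\in U\subset P$ is inner on all three groups in the diagram, with compatible conjugating elements. It is therefore homotopic to the identity on $Y$.
\end{proof}

Given a parabolic $\rho$, conjugate it so that $\rho(\mu)\in U$. This normalization is unique up to conjugation by an upper triangular matrix. The centralizer of $\rho(\mu)$ is $P$, so $\rho$ induces a map of diagrams
\[
\bigl(\pi\leftarrow\bbZ^2\rightarrow\bbZ^2/\langle\mu\rangle\bigr)\longrightarrow\bigl(\Gamma\leftarrow P\rightarrow\{\pm I\}\bigr).
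\]
The knot exterior, its boundary and the solid torus are aspherical. We thus obtain a map $f_\rho\colon S^3\to Y$. Define\[
z(\rho)=r\bigl((f_\rho)_*[S^3]\bigr)\in H_3(\Gamma),\qquad\CS(K,\rho)=\hat c(z(\rho))\in\bbC/\bbZ .
\]
By Lemma \ref{lem:retract}, $z(\rho)$ depends only on the conjugacy class of $\rho$, and $z(\sigma\rho)=\sigma z(\rho)$.

\begin{theorem}\label{thm:knot}
For every finite Galois-stable set $\mathcal S$ of conjugacy classes of parabolic representations,
\[
24\sum_{\rho\in\mathcal S}\CS(K,\rho)=0\quad\text{in }\bbC/\bbZ .
\]
\end{theorem}

\begin{proof}
The class $z=\sum_{\rho\in\mathcal S}z(\rho)$ is Galois-invariant. By Equation \ref{eq:conj}, $\Ima\,\hat c(\sigma z)=\Ima\,\hat c(z)=0$ for all $\sigma$. Lemmas \ref{lem:torsion} and \ref{lem:galois} give $\hat c(z)=\chi(\sigma)^2\hat c(z)$ for all $\sigma$. Hence $24\,\hat c(z)=0$.
\end{proof}

\begin{remark}
The complex volume of a knot complement is usually taken in the $\PSL(2,\bbC)$ normalization, with CS invariants in $\bbC/\pi^2\bbZ$ \cite{Zickert}. Passing to this normalization multiplies our invariant by $\pm4\pi^2$. The sum in Theorem \ref{thm:knot} then becomes a multiple of $\pi^2/6$.
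\end{remark}

\section{Reciprocity for Reidemeister torsions}

\subsection{Examples: the Brieskorn spheres $\Sigma(2,3,p)$}

The following examples show that Corollary \ref{cor:nosaka} is sharp. They also determine a universal constant in the next subsection.

Consider the Seifert fibered space over $S^2$ with fundamental group
\[
\langle x_1,x_2,x_3,h\mid h\text{ central},\ x_i^{p_i}h^{q_i}=1,\ x_1x_2x_3=1\rangle .
\]
Choose integers $r_i,s_i$ with $p_is_i-q_ir_i=1$. Let $\rho$ be a non-abelian $\SL(2,\bbC)$ representation with $\rho(h)=-I$ and $\Tr\rho(x_i)=2\cos(2\pi n_i/p_i)$. By \cite[Proposition 2.1]{CQW}, which builds on \cite{Auckly,KK},
\begin{equation}\label{eq:CSseifert}
\CS(\rho)=\sum_{i=1}^3\Bigl(\frac{r_in_i^2}{p_i}-\frac{q_is_i}4\Bigr)\mod 1 .
\end{equation}

The $i$-th singular fiber represents $x_i^{r_i}h^{s_i}$, whose $p_i$-th power is $h$. The complement of the singular fibers is the product of a pair of pants with a circle. Since $\rho(h)=-I$, this piece is acyclic with torsion $\det(I-\rho(h))=4$. The solid tori are acyclic, and their boundaries are acyclic with torsion $1$. Multiplicativity of torsion gives Kitano's formula \cite{Kitano},
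\begin{equation}\label{eq:torseifert}
\tau(\rho)=4\prod_{i=1}^3\bigl(2-\Tr\rho(x_i^{r_i}h^{s_i})\bigr)^{-1}.
\end{equation}

Let $p\geq5$ be prime to $6$. Write $p=6q-\epsilon$ with $\epsilon=\pm1$, and put $m=(p-1)/2$. Let $X_p$ be the Seifert fibered space with
\[
(p_i,q_i,r_i,s_i)=(2,-1,1,0),\quad(3,1,-1,0),\quad(p,q,-6\epsilon,-\epsilon).
\]
Its first homology has order $|6q-p|=1$. Up to orientation, it is the Brieskorn sphere $\Sigma(2,3,p)$.

\begin{proposition}\label{prop:brieskorn}
The manifold $X_p$ has exactly $m$ irreducible $\SL(2,\bbC)$ characters. All of them are acyclic, and
\[
\sum_\rho\CS(\rho)=-\frac{\epsilon\,pm}{24},\qquad\prod_\rho\tau(\rho)=2^m .
\]
\end{proposition}

\begin{proof}
Let $\rho$ be irreducible. Then $\rho(h)=\pm I$, and no $\rho(x_i)$ is central. The relation $x_1^2=h$ forces $\rho(h)=-I$. It follows that
\[
\Tr\rho(x_1)=0,\qquad\Tr\rho(x_2)=1,\qquad\Tr\rho(x_3)=2\cos\frac{\pi j}p,
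\]
where $0<j<p$ and $j\equiv q\bmod2$.

Conversely, each such triple of traces is realized by matrices with product $I$, and these matrices satisfy all the relations. The resulting representation $\rho_j$ is nontrivial. It is irreducible because $\pi_1(X_p)$ is perfect, and its character is determined by the three traces. This gives $m$ characters.

Equations \ref{eq:CSseifert} and \ref{eq:torseifert}, with $(n_1,n_2,n_3)=(\frac12,\frac12,\frac j2)$, give
\[
\CS(\rho_j)=\frac1{24}+\frac{\epsilon q}4-\frac{3\epsilon j^2}{2p},\qquad
\tau(\rho_j)=\frac{2}{2+2\cos(6\pi j/p)} .
\]
The sum of the $j^2$ is $p(p^2-1)/6$ when $q$ is even, and $p(p-1)(p-2)/6$ when $q$ is odd. In both cases, $\sum_j3j^2/(2p)\equiv mq/2\bmod1$. Hence
\[
\sum_j\CS(\rho_j)=m\Bigl(\frac1{24}-\frac{\epsilon q}4\Bigr)=\frac{m(1-6\epsilon q)}{24}=-\frac{\epsilon\,pm}{24}.
\]
The numbers $\pm3j$ run once through the nonzero residues modulo $p$. Therefore the product of the denominators of the $\tau(\rho_j)$ is
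\[
\prod_{a=1}^{p-1}(1+e^{2\pi ia/p})=1. \qedhere
\]
\end{proof}

For example, the five irreducible characters of $X_{11}$ have total CS invariant $-7/24$, and the product of their torsions is $32$.

\begin{corollary}
Every element of $\frac1{24}\bbZ/\bbZ$ is the sum of the CS invariants of all irreducible $\SL(2,\bbC)$ characters of an oriented Brieskorn sphere.
\end{corollary}

\begin{proof}
As $p$ runs through the odd classes modulo $16$, the number $pm=p(p-1)/2$ runs through all classes modulo $8$. Modulo $3$, it equals $0$ for $p\equiv1$ and $1$ for $p\equiv2$. By the Chinese remainder theorem, the numbers $\pm pm$ cover $\bbZ/24$. Reversing the orientation changes the sign of the sum, so both signs occur.
\end{proof}

\begin{remark}
Let $G$ be simply connected and let $\lambda$ be a generator. The restriction of $\lambda$ to the subgroup $\SL(2)$ of a long root is again a generator. Compose the five representations of $X_{11}$ with this inclusion, and let $n(C)$ count those that land in $C$. This shows that the constant $24$ in the weighted form of Theorem \ref{thm:main} is optimal for every such $G$.
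\end{remark}

\subsection{The product formula}\label{sec:product}

Let $\mathcal S$ be a finite Galois-stable set of irreducible $\SL(2,\Qb)$ characters of $\pi_1(X)$. We first find a suitable field of definition for their direct sum.

\begin{lemma}\label{lem:field}
There is a subfield $L\subset\bbC$ in which $\bbQ$ is algebraically closed, and a representation
\[
R\colon\pi_1(X)\longrightarrow\Sp(2|\mathcal S|,L),
\]
such that $R$ is isomorphic over $\bbC$ to $\bigoplus_{\rho\in\mathcal S}\rho$.
\end{lemma}

\begin{proof}
Choose representatives $\rho_1,\dots,\rho_s$ of the Galois orbits, and let $F_i$ be the number field generated by the traces of $\rho_i$. Since $\rho_i$ is irreducible, the $F_i$-span of its image is a quaternion algebra $A_i$. The image lies in the group of elements of reduced norm one.

Let $Q_i$ be the conic over $F_i$ associated with $A_i$, and put
\[
V=\prod_{i=1}^s\mathrm{Res}_{F_i/\bbQ}\,Q_i .
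\]
Over $\Qb$, the variety $V$ is a product of projective lines. It is thus geometrically irreducible, and $\bbQ$ is algebraically closed in $L=\bbQ(V)$. Fix an embedding $L\subset\bbC$.

Each $F_i\otimes_\bbQ L$ is a field. The generic point of $V$ gives a point of $Q_i$ over this field, so $A_i$ splits there. Hence $\rho_i$ is realized in $\SL(2,F_i\otimes L)$.

Regard $(F_i\otimes L)^2$ as a vector space over $L$. It carries the invariant nondegenerate alternating form
\[
(v,w)\longmapsto\Tr_{F_i\otimes L/L}\det(v,w).
\]
After extending scalars to $\bbC$, it becomes the direct sum of the conjugates of $\rho_i$ under the embeddings $F_i\to\bbC$. Take $R$ to be the direct sum of these spaces over $i$.
\end{proof}

The main result of this section is the following theorem.

\begin{theorem}\label{thm:product}
Suppose that every $\rho\in\mathcal S$ is acyclic, and write $\sum_{\rho\in\mathcal S}\CS(\rho)=k/24$. Then
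\[
\prod_{\rho\in\mathcal S}\tau(\rho)\ \in\ 2^k\cdot(\bbQ^\times)^2 .
\]
In particular, the product is a square or twice a square. It is a square exactly when $12\sum_{\rho\in\mathcal S}\CS(\rho)=0$.
\end{theorem}

\begin{proof}
The product is a Galois-invariant algebraic number, so it is rational. Take $L$ and $R$ from Lemma \ref{lem:field}. The product then equals $\tau(R)$.

By Facts 4 and 5, there is a unique $\kappa_0\in\Kind(\bbQ)$ with $\hat c(\kappa_0)=1/24$. The image of $\kappa(R)$ in $\Kind(\bbC)$ is the image of
\[
z=\sum_{\rho\in\mathcal S}\rho_*[X]\in H_3(\SL(2,\Qb)).
\]
Conjugate representations give the same homology class, so $z$ is Galois-invariant. By Equation \ref{eq:conj} and Lemma \ref{lem:torsion}, it has finite order.

Thus $\kappa(R)-k\kappa_0$ maps to a torsion element of $\Kind(\bbC)$ on which $\hat c$ vanishes. This element is zero by Fact 5. By Fact 4,
\[
\kappa(R)=k\kappa_0\quad\text{in }\Kind(L).
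\]

Let $a\in\bbQ^\times$ represent $\cet(\kappa_0)$. Its square class does not depend on $X$ or $\mathcal S$. Theorem \ref{thm:AV} and the naturality of $\cet$ show that the rational number $\tau(R)/a^k$ is a square in $L$. Since $\bbQ$ is algebraically closed in $L$, it is a square in $\bbQ$. We have proved that
\[
\prod_{\rho\in\mathcal S}\tau(\rho)\in a^k\cdot(\bbQ^\times)^2
\]
for all $X$ and $\mathcal S$.

To determine $a$, take $X=X_7$ and let $\mathcal S$ consist of its three irreducible characters. By Proposition \ref{prop:brieskorn}, $k=21$ and the product is $8$. Hence $a\in2\cdot(\bbQ^\times)^2$.
\end{proof}

\section{Open questions}

By Corollary \ref{cor:nosaka}, the isolated irreducible characters define an invariant $k(X)\in\bbZ/24$ of closed oriented three-manifolds. Theorem \ref{thm:product} describes its parity when these characters are acyclic. Is there a similar description of $k(X)$ modulo $8$ or modulo $3$? It would also be interesting to have a Dehn surgery formula for $k(X)$.

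Our examples show that $24$ is optimal for the full sum over irreducible characters when $G=\SL(2)$, and for weighted sums when $G$ is simply connected. We do not know the optimal constant for the unweighted sum over all components when $G$ has higher rank.

Finally, Theorem \ref{thm:product} uses the symplectic form on the standard representation. The adjoint representation is orthogonal, so the proof does not apply to it. We do not know a corresponding formula for the square class of the product of the adjoint torsions.

\end{document}
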